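\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newtheorem{pr}{Proposition}[section]
\newtheorem{te}[pr]{Theorem}
\newtheorem{co}[pr]{Corollary}
\newtheorem{re}[pr]{Remark}
\def\ot{\otimes}
\def\ra{\rightarrow}
\def\veps{\varepsilon}

\begin{document}
\title{An elementary proof of the dimension inequalities\\ for integrals on coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $C$ be a right co-Frobenius coalgebra. Extending a result of
Iovanov, D\u{a}sc\u{a}lescu, N\u{a}st\u{a}sescu and Toader proved that
$\dim\int_{l,C,M}\leq\dim M$ and $\dim N\leq\dim\int_{r,C,N}$ for left
$C$-comodules $M$ and right $C$-comodules $N$ of finite support. We
prove this theorem using only the definitions and linear algebra. An
embedding of $C$ in $C^*$ gives explicit linear maps
$M\ra\int_{l,C,M}$ and $N\ra\int_{r,C,N}$, and we check that the first
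is surjective and the second is injective. The second inequality turns
out to hold without the finite support condition.
\end{abstract}

\section{Introduction and preliminaries}

A basic theorem of Hopf algebra theory, due to Sullivan \cite{su}, says
that a non-zero left integral on a Hopf algebra is unique up to a
scalar. As Doi observed in \cite{doi}, such an integral is a comodule
morphism from the Hopf algebra to the ground field, and in this form the
notion makes sense over any coalgebra $C$. For a left $C$-comodule $M$,
let $\int_{l,C,M}$ be the space of morphisms of left comodules $C\ra M$.
Its elements are the left $M$-integrals on $C$. The space $\int_{r,C,N}$
of right $N$-integrals is defined in the same way for a right comodule
$N$. The natural setting for comparing the dimensions of these spaces
with those of $M$ and $N$ is that of right co-Frobenius coalgebras,
i.e.\ those admitting an injective morphism of right $C^*$-modules
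$C\ra C^*$ (see \cite{lin}).

For finite dimensional $M$, the equality $\dim\int_{l,C,M}=\dim M$ was
obtained by \c{S}tefan \cite{st} for several classes of co-Frobenius
coalgebras, and the inequality $\dim\int_{l,C,M}\leq\dim M$ was obtained
in \cite{dnt} when $C$ is right co-Frobenius and left semiperfect.
Iovanov \cite{io} removed the last hypothesis, and also proved that
$\dim N\leq\dim\int_{r,C,N}$ for finite dimensional $N$.
D\u{a}sc\u{a}lescu, N\u{a}st\u{a}sescu and Toader
\cite[Theorem 3.4]{dnto} gave a shorter proof, and extended both
inequalities to comodules of finite support. Here a left comodule $M$
has finite support if its structure map takes values in $X\ot M$ for
some finite dimensional subspace $X$ of $C$, and similarly on the right.

Both proofs start from the theorem that a right co-Frobenius coalgebra
is right semiperfect, and then identify each indecomposable injective
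left comodule with the dual of an indecomposable injective right
comodule. The proof in \cite{io} goes on by counting multiplicities and
by induction on length. The one in \cite{dnto} uses the rational parts
of $C^*$, the fact that these duals have local endomorphism rings, and
Azumaya's Theorem.

The aim of this note is to give a proof that needs none of this
structure theory. If $\varphi:C\ra C^*$ is the given embedding, then
every $m\in M$ defines a left integral $x\mapsto m\cdot\varphi(x)$. The
point is that an arbitrary left integral $f$ has this form on each
finite dimensional subspace of $C$, with $m=f(e)$ for a suitable
$e\in C$. When $M$ has finite support, one such subspace determines $f$.
The element $e$ is constructed in Section~\ref{secform}, and the theorem
is proved in Section~\ref{secint}. Section~\ref{secex} contains two
examples, which the proof does not depend on.

The tools of Section~\ref{secform} are not new. The description of
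co-Frobenius coalgebras by bilinear forms goes back to \cite{lin} and
\cite{doi}. For a left and right co-Frobenius coalgebra, the two sides
of equation (\ref{bal}) below define, up to the order of the factors,
the multiplication on $C$ studied by Casta\~{n}o Iglesias,
D\u{a}sc\u{a}lescu and N\u{a}st\u{a}sescu \cite{cdn}, who obtain local
units for it from the rational part of $C^*$. Related one-sided results
on density and local units, for corings, are in \cite[Section 6]{cdv}
and \cite{iv}. What we add is the use of these local units to find all
the integrals. The argument is close in spirit to the computational
proofs of the uniqueness of integrals on Hopf algebras in \cite{vd} and
\cite{ir}, which however rely on the multiplication and the antipode.

Throughout, $k$ is a field, $C$ is a $k$-coalgebra with
comultiplication $\Delta(x)=\sum x_1\ot x_2$ and counit $\veps$, and
dimensions are cardinal numbers. Comodule structure maps are written
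$\rho(m)=\sum m_{-1}\ot m_0$ on the left and $\rho(n)=\sum n_0\ot n_1$
on the right. A left comodule $M$, in particular $C$ itself, is a right
$C^*$-module by $m\cdot c^*=\sum c^*(m_{-1})m_0$, and a linear map
between left comodules is a comodule morphism if and only if it is
$C^*$-linear (see \cite[Section 2.2]{dnr}).

\section{The bilinear form of a co-Frobenius coalgebra}\label{secform}

In this section and the next one, $C$ is a right co-Frobenius coalgebra.
We fix an injective morphism of right $C^*$-modules $\varphi:C\ra C^*$,
and we put $B(x,y)=\varphi(x)(y)$ for $x,y\in C$. Evaluating the
relation $\varphi(x\cdot c^*)=\varphi(x)c^*$ at $y$ gives
$\sum c^*(x_1)B(x_2,y)=\sum B(x,y_1)c^*(y_2)$. Since $c^*\in C^*$ is
arbitrary, we get
\begin{equation}\label{bal}
\sum x_1B(x_2,y)=\sum B(x,y_1)y_2 .
\end{equation}
Note that the right hand side is $y\cdot\varphi(x)$.

\begin{pr}\label{unit}
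For any finite dimensional subspace $V$ of $C$ there exists $e\in C$
such that $e\cdot\varphi(x)=x$ for all $x\in V$.
\end{pr}
{\bf Proof:} Choose a finite dimensional subspace $W$ of $C$ with
$\Delta(V)\subseteq C\ot W$. The restrictions to $W$ of the maps
$B(-,y)$, $y\in C$, form a subspace of $W^*$. As $\varphi$ is injective,
no non-zero element of $W$ is annihilated by all of them, so this
subspace is the whole of $W^*$. Thus there is $e\in C$ with
$B(w,e)=\veps(w)$ for all $w\in W$. For $x\in V$, equation (\ref{bal})
gives $e\cdot\varphi(x)=\sum x_1B(x_2,e)=\sum x_1\veps(x_2)=x$. \qed

\section{Integrals on co-Frobenius coalgebras}\label{secint}

We can now prove the theorem of \cite{dnto}, in a more precise form.

\begin{te}\label{main}
Let $C$ be a right co-Frobenius coalgebra.\\
{\rm (1)} If $M$ is a left $C$-comodule of finite support, then
$$\alpha:M\ra\textstyle\int_{l,C,M},\qquad \alpha(m)(x)=m\cdot\varphi(x)$$
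is a surjective linear map. Hence $\dim\int_{l,C,M}\leq\dim M$.\\
{\rm (2)} If $N$ is any right $C$-comodule, then
$$\beta:N\ra{\textstyle\int_{r,C,N}},\qquad \beta(n)(y)=\sum n_0B(n_1,y)$$
is an injective linear map. Hence $\dim N\leq\dim\int_{r,C,N}$.
\end{te}
{\bf Proof:} (1) Each $\alpha(m)$ is $C^*$-linear because $\varphi$ is.
Let $f\in\int_{l,C,M}$. If $V$ and $e$ are as in
Proposition~\ref{unit}, then
\begin{equation}\label{local}
f(x)=f(e\cdot\varphi(x))=f(e)\cdot\varphi(x)\qquad\mbox{for all }x\in V.
\end{equation}
Take a finite dimensional $X\subseteq C$ with $\rho(M)\subseteq X\ot M$,
and let $K$ be the kernel of the map $C\ra X^*$,
$x\mapsto\varphi(x)_{|X}$. For $x\in K$ we have $M\cdot\varphi(x)=0$, so
(\ref{local}) with $V=kx$ shows that $f(x)=0$. Since $K$ has finite
codimension, we may also apply (\ref{local}) to a linear complement $V$
of $K$ in $C$. For the corresponding $e$, the maps $f$ and
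$\alpha(f(e))$ agree on $V$, and both vanish on $K$. Therefore
$f=\alpha(f(e))$.

(2) Each $\beta(n)$ is a morphism of right comodules, since by
(\ref{bal})
$$\rho(\beta(n)(y))=\sum n_0\ot n_1B(n_2,y)
=\sum n_0B(n_1,y_1)\ot y_2=\sum\beta(n)(y_1)\ot y_2 .$$
Write $\rho(n)=\sum_i u_i\ot x_i$ with linearly independent $u_i\in N$.
If $\beta(n)=0$, then $\sum_i u_i\varphi(x_i)(y)=0$ for all $y\in C$.
Thus every $\varphi(x_i)$ is zero, so every $x_i$ is zero, and
$n=\sum_i u_i\veps(x_i)=0$. \qed

If $C$ is also left co-Frobenius, the theorem applies to the co-opposite
coalgebra as well, and gives the reverse inequalities. So we recover
\cite[Corollary 3.5]{dnto}.

\begin{co}
Over a left and right co-Frobenius coalgebra $C$, the equalities
$\dim\int_{l,C,M}=\dim M$ and $\dim\int_{r,C,N}=\dim N$ hold for all
left comodules $M$ and right comodules $N$ of finite support.
\end{co}

\begin{re}\label{kernel}\rm
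The theorem also determines the space of left integrals exactly. Let
$R=\{y\in C\mid B(C,y)=0\}$. If $\rho(m)=\sum_i y_i\ot m_i$ with
linearly independent $m_i$, then $\alpha(m)(x)=\sum_i B(x,y_i)m_i$, so
$\alpha(m)=0$ if and only if all the $y_i$ lie in $R$. Hence for $M$ of
finite support there is a linear isomorphism
$$\textstyle\int_{l,C,M}\simeq M/\rho^{-1}(R\ot M).$$
\end{re}

\section{Some examples}\label{secex}

We first note that the finite support condition cannot be dropped from
Theorem~\ref{main}(1). For any coalgebra $C$, the map $f\mapsto\veps f$
is a linear isomorphism $\int_{l,C,C}\ra C^*$, whose inverse sends $c^*$
to the map $x\mapsto\sum x_1c^*(x_2)$. If $C$ is infinite dimensional,
then $\dim C^*>\dim C$, so the inequality fails for $M=C$. An infinite
dimensional right co-Frobenius coalgebra is obtained by taking an
infinite basis of grouplike elements, with $\varphi$ sending each of
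them to the corresponding coordinate function.

Next we compute the form $B$ in a case where both inequalities are
strict. The coalgebra is spanned by paths in a quiver, and many examples
of this kind can be found in \cite{io}. Let $C$ have basis
$\{g_n,a_n\mid n\geq0\}$, where the $g_n$ are grouplike and
$$\Delta(a_n)=g_{n+1}\ot a_n+a_n\ot g_n,\qquad\veps(a_n)=0.$$
Put $B(g_n,a_n)=B(a_n,g_{n+1})=1$, and let $B$ be zero on all other
pairs of basis elements. For $(x,y)$ equal to $(g_n,a_n)$,
$(a_n,g_{n+1})$ and $(a_n,a_n)$, both sides of (\ref{bal}) are equal to
$g_n$, $g_{n+1}$ and $a_n$, respectively. For all other pairs of basis
elements both sides are zero. Thus $x\mapsto B(x,-)$ is right
$C^*$-linear. It sends the basis of $C$ to distinct coordinate
functions, so it is injective, and $C$ is right co-Frobenius.

Here $R=kg_0$, so Remark~\ref{kernel} gives $\int_{l,C,M}=0$ for the
one-dimensional left comodule $M=kg_0$. On the other hand, a right
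integral with values in $N=kg_0$ is given by an element $t\in C^*$ such
that $t(x)g_0=\sum t(x_1)x_2$ for all $x\in C$. This condition says that
$t(g_n)=t(a_n)=0$ for all $n\geq1$, so $\dim\int_{r,C,N}=2$, while
$\dim N=1$.

\end{document}
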